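\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Case}[1]{\medskip\noindent$\bullet$ \textbf{Case #1}}

\begin{document}

\begin{frontmatter}

\title{Exact hump numbers for solitary waves of the nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how many humps a solitary wave of the (1+1)-dimensional nonlinear Dirac (NLD) equation can have. For a linear combination of the scalar, pseudoscalar and vector self-interactions of integer power $k+1$, Xu, Shao, Tang and Wei bounded the hump number by $4$ for the charge density and by $3$ for the energy density. We find both maxima exactly, for every real $k>0$ and every frequency $0\le\omega<m$, and then allow products of different bilinear covariants. In particular: (1) for $k>3$, the charge density can have more than two humps if and only if $\omega<m/\sqrt{k-2}$; (2) for even $k$ in their model, four humps never occur and the energy density always has exactly one hump; (3) in the model with real powers, the energy density can have four humps, precisely when $k<3$ and $\omega$ lies in an explicit interval; (4) over all invariant polynomial self-interactions of power $k+1$, the maximal hump number of the charge density is $\lfloor (k+3)/2\rfloor$; (5) over all combinations of products of the three self-interactions, it is $k+1$ for both densities.
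\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Nonlinear Dirac (NLD) equations describe self-interacting spinor fields. The classical examples are the Thirring model \cite{Thirring}, with a vector self-interaction, and the Soler or Gross--Neveu model \cite{Soler,GN}, with a scalar one. In (1+1) dimensions the solitary waves of such models can be written in closed form whenever the self-interaction is homogeneous \cite{LKG,Mathieu,Stubbe,CKMS}.

The densities of these waves may have several humps. Shao and Tang \cite{ST} found two-hump charge densities in the Soler model, and the relation between humps and stability has been debated since \cite{SQMCKS,DC}. Xu, Shao, Tang and Wei \cite{XSTW} studied a linear combination of the scalar, pseudoscalar and vector self-interactions of integer power $k+1$. They proved the upper bounds listed in Table~\ref{tab}, and plotted examples with three or four humps for $k=3,7,11$.

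Recent work has returned to this family. Khare, Cooper, Dawson and Saxena located the transition between one and two humps for the scalar--vector model \cite{KCDS1}, and for all three terms at $k=1$ \cite{KCDS2}. Dawson and Cooper \cite{DC} treated all three terms for real $k>0$ and gave three-hump examples. Their criterion decides whether the centre of the wave is a maximum or a minimum, and they point out that it does not detect humps further out. To our knowledge, the bounds of \cite{XSTW} have not been improved.

Three questions are therefore open. For which powers and frequencies are those bounds attained? What happens for non-integer powers? Is the hump number still bounded independently of $k$ for other Lorentz invariant self-interactions of power $k+1$?

Theorems~\ref{th:Q} and \ref{th:E} answer the first two questions, and Table~\ref{tab} shows the outcome for the model of \cite{XSTW}. The main step is to reduce the problem to the convexity of one function that does not involve the coupling constants. Theorems~\ref{th:P} and \ref{th:M} answer the third question in the negative and give the exact growth in $k$.

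\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|cc}
\hline
 & \multicolumn{3}{c|}{charge density} & \multicolumn{2}{c}{energy density}\\
$k$ & bound & maximum, & maximum, & bound & maximum\\
 & in \cite{XSTW} & $(k-2)\omega^2<m^2$ & $(k-2)\omega^2\ge m^2$ & in \cite{XSTW} & \\
\hline
$1$ & 2 & 2 & -- & 1 & 1\\
$2$ & 2 & 2 & -- & 2 & 1\\
$3$ & 3 & 3 & -- & 3 (2) & 3 (2)\\
$4$ & 3 & 3 & 2 & 2 & 1\\
$5,7,\dots$ & 4 & 4 & 2 & 3 (2) & 3 (2)\\
$6,8,\dots$ & 4 & 3 & 2 & 2 & 1\\
\hline
\end{tabular}
\caption{Hump numbers in the model of \cite{XSTW}, with mass $m$ and frequency $\omega\in[0,m)$. Each maximum is attained at every frequency in the stated range. Values in parentheses refer to $\omega=0$.}
\label{tab}
\end{table}

Section~\ref{sec:nld} introduces the equation and four families of self-interactions. Section~\ref{sec:solitary} recalls the solitary waves. The hump numbers are determined in Section~\ref{sec:hump}, and Section~\ref{sec:conclusion} concludes.

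\section{Nonlinear Dirac equation}
\label{sec:nld}

We use the conventions of \cite{XSTW}: $\gamma^0=\sigma^z$, $\gamma^1=\mi\sigma^y$, $\gamma^5=\gamma^0\gamma^1$ and $\overline\Psi=\Psi^\dag\gamma^0$. The NLD equation with mass $m>0$ is
\begin{equation}\label{nld}
(\mi\gamma^\mu\partial_\mu-m)\Psi+\frac{\partial L_I}{\partial\overline\Psi}=0.
\end{equation}
The scalar, pseudoscalar and vector invariants are
\begin{gather*}
L_S=\overline\Psi\Psi=|\Psi_1|^2-|\Psi_2|^2,\qquad
L_P=-\mi\overline\Psi\gamma^5\Psi=2\,\mathrm{Im}(\Psi_1^*\Psi_2),\\
L_V=\overline\Psi\gamma^\mu\Psi\,\overline\Psi\gamma_\mu\Psi=L_S^2+L_P^2 .
\end{gather*}
Throughout the paper $n:=k+1$. We consider the following families, all with real coefficients:
\begin{align*}
\mathcal A_k:\quad L_I&=s|L_S|^n+p|L_P|^n+vL_V^{n/2}, && k>0,\\
\mathcal B_k:\quad L_I&=sL_S^n+pL_P^n+vL_V^{n/2}, && k\in\mathbb Z^+,\\
\mathcal P_k:\quad L_I&=\sum_{i+j=n}g_{ij}L_S^iL_P^j, && k\in\mathbb Z^+,\\
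\mathcal M_k:\quad L_I&=\sum_{i+j+l=n}g_{ijl}L_S^iL_P^jL_V^{l/2}, && k\in\mathbb Z^+ .
\end{align*}
The family $\mathcal B_k$ is that of \cite{XSTW}, and $\mathcal A_k$ is its version for real powers \cite{DC}. They coincide for odd $k$. The family $\mathcal M_k$ contains both $\mathcal B_k$ and $\mathcal P_k$.

The family $\mathcal P_k$ consists of all real homogeneous polynomials of degree $2n$ in $\Psi,\Psi^*$ that are invariant under boosts and phase rotations. Indeed, a boost multiplies $u_\pm=\Psi_1\pm\Psi_2$ by reciprocal positive factors, so the invariant monomials are products of $u_+u_-^*=L_S+\mi L_P$ and its conjugate.

In every case $L_I=U(L_S,L_P)$, where $U\in C^1(\mathbb R^2)$ is positively homogeneous of degree $n$. It is determined by
\[
G(\xi):=U(\cos\xi,\sin\xi).
\]

\section{Solitary wave solutions}
\label{sec:solitary}

The formulas of this section are known \cite{Mathieu,Stubbe,XSTW}. We derive them briefly for general $U$.

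By a \emph{solitary wave} we mean a $C^1$ solution $\Psi=\mathrm e^{-\mi\omega t}(\varphi(x),\mi\chi(x))^{T}$ of \eqref{nld} with $0\le\omega<m$ that tends to zero as $|x|\to\infty$ and has $L_I>0$. These are the waves studied in \cite{XSTW} for $0\le\omega<m$. Writing $U_S,U_P$ for the partial derivatives of $U$, Eq.~\eqref{nld} becomes
\begin{equation}\label{sys}
\varphi'=-U_P\varphi-(\omega+m-U_S)\chi,\qquad
\chi'=(\omega-m+U_S)\varphi+U_P\chi .
\end{equation}
Along a given solution this is a linear system with a real trace-free matrix. Hence $(\varphi,\chi)$ never vanishes, and $\mathrm{Im}(\varphi^*\chi)$ is constant and thus zero. After removing a constant phase we may write
\[
(\varphi,\chi)=\sqrt\rho\,\big(\cos\tfrac\xi2,\ \sin\tfrac\xi2\big),\qquad L_S=\rho\cos\xi,\qquad L_P=\rho\sin\xi .
\]
Then \eqref{sys} reads $\xi'=2\partial_\rho\mathcal H$, $\rho'=-2\partial_\xi\mathcal H$, where $\mathcal H=\rho(\omega-m\cos\xi)+\rho^nG(\xi)$. The function $\mathcal H$ is conserved and vanishes at infinity. With $a:=\omega/m\in[0,1)$ this gives
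\begin{equation}\label{first}
\rho^kG(\xi)=m(\cos\xi-a),\qquad \xi'=2km(\cos\xi-a).
\end{equation}
Since $L_I>0$, we have $\cos\xi>a$. Up to a translation,
\begin{equation}\label{xi}
\tan\frac{\xi}{2}=\sqrt{\frac{1-a}{1+a}}\,\tanh(k\beta x),\qquad \beta=\sqrt{m^2-\omega^2}.
\end{equation}
Thus $\xi$ maps $\mathbb R$ increasingly onto $I:=(-\xi_0,\xi_0)$, where $\xi_0=\cos^{-1}a\le\pi/2$.

By \eqref{first}, $G>0$ on $I$. If the $C^1$ function $G$ vanished at an endpoint of $I$, then $\rho$ would not tend to zero there. Conversely, if $G>0$ on $\overline I$, then \eqref{first} and \eqref{xi} define an exponentially decaying solution; the equation for $\rho'$ follows by differentiating $\mathcal H=0$. So a solitary wave exists if and only if
\[
G>0\quad\text{on }[-\xi_0,\xi_0].
\]
We then call $G$ \emph{admissible}.

The charge density is $\rho_Q=\rho$. By \eqref{first}, the energy density $\rho_E=T^{00}=\varphi\chi'-\chi\varphi'+mL_S-L_I$ equals
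\[
\rho_E=mk\rho\,(\cos\xi-b),\qquad b:=\frac{k-1}{k}\,a\le a .
\]
A \emph{hump} is a strict local maximum, and $N_Q,N_E$ denote the hump numbers of $\rho_Q,\rho_E$. The functions $\rho_Q^{-k}$ and $\rho_E^{-k}$ are positive constant multiples of
\begin{equation}\label{F}
F=\frac Gy,\qquad\text{with}\quad y=y_Q:=\cos\xi-a\quad\text{or}\quad y=y_E:=(\cos\xi-a)(\cos\xi-b)^k,
\end{equation}
respectively. We omit the subscripts $Q,E$ in statements valid for both densities. Thus $N$ is the number of strict local minima of $F$ in $I$. Note that $F\to+\infty$ at $\pm\xi_0$, and that $F'$ changes sign at least $2N-1$ times.

For a wave boosted to a velocity in $(0,1)$, the charge density is a rescaled copy of $\rho_Q$, and the energy and momentum densities are rescaled copies of $\rho_E$ \cite[Section~4.1]{XSTW}. All results below therefore cover moving waves and their momentum densities.

\section{Multi-hump structure}
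\label{sec:hump}

In this section $k$ and $a\in[0,1)$ are fixed, and $\max N$ is taken over all admissible members of the family under discussion. Primes on functions of $\xi$ denote $\dif/\dif\xi$.

\subsection{The linear combined self-interactions $\mathcal A_k$ and $\mathcal B_k$}

On $I_+:=(0,\xi_0)$ both families have $G=s\cos^n\xi+p\sin^n\xi+v$. There $F$ is analytic and nonconstant, so its local minima in $I_+$ are strict. Put
\[
\tau=\tan\xi,\qquad r=\sec\xi\in(1,1/a),\qquad \eta=\tau^{k-1},
\]
with $1/a=\infty$ if $a=0$. Differentiation gives
\begin{equation}\label{der}
G'=-n\cos^k\xi\sin\xi\;(s-p\eta),\qquad y'=-n\cos^k\xi\sin\xi\;H,
\end{equation}
where $H$ is the positive function
\begin{equation}\label{H}
H_Q=\frac{r^k}{n}\qquad\text{or}\qquad H_E=(1-br)^{k-1}(1-cr),\quad c:=\frac{ka+b}{n}\le a .
\end{equation}
Following the proof of \cite[Lemma~2]{XSTW}, we introduce
\[
\Gamma:=\frac{G'}{y'}=\frac{s-p\eta}{H},\qquad W:=G-y\Gamma ,
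\]
which satisfy
\begin{equation}\label{W}
F'=-\frac{y'}{y^2}\,W,\qquad W'=-y\Gamma' .
\end{equation}
Since $y/y'\to0$ as $\xi\to\xi_0$, we have $W\to G(\xi_0)>0$ there.

Let $z=z(s,p,v)$ be the number of sign changes of $W$ in $I_+$. For $\mathcal A_k$ the function $F$ is even. For $\mathcal B_k$ with even $k$, the reflection $\xi\to-\xi$ replaces $p$ by $-p$. Allowing for a sign change of $F'$ at $\xi=0$, we obtain
\begin{align}
N&\le 1+z &&\text{for }\mathcal A_k,\label{NA}\\
N&\le 1+\Big\lfloor\frac{z(s,p,v)+z(s,-p,v)}2\Big\rfloor &&\text{for }\mathcal B_k,\ k\text{ even}.\label{NB}
\end{align}

Two lemmas are needed. The first uses admissibility to confine the count to the possibly empty interval
\[
J:=\{\xi\in I_+:\ s-p\eta>0\}.
\]

\begin{Lemma}\label{le:sign}
Let $G>0$ on $[0,\xi_0]$.

(i) If $z\ge j\ge1$, there are points $\xi_1<\dots<\xi_j$ in $J$ at which $\Gamma'$ alternates in sign, with $\Gamma'(\xi_j)<0$.

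(ii) Let $k\ge1$. If $p\ge0$, then $z_Q\le1$. If $p\le0$, then $W_E\ge0$ on $I_+$.
\end{Lemma}

\begin{proof}
(i) Since $W>0$ near $\xi_0$, there are $j+1$ points at which $W$ alternates in sign, the last sign being positive. For each consecutive pair, apply the mean value theorem between the point where $W<0$ and the nearest zero of $W$ in the direction of the other point. This gives $j$ points at which $W<0$ and $W'$ alternates in sign, the last sign being positive. Where $W<0$ we have $\Gamma>G/y>0$, so these points lie in $J$. Now use \eqref{W}.

(ii) If $p\ge0$, then on $J$ the function $s-p\eta$ is positive and nonincreasing, while $H_Q$ increases. Hence $\Gamma_Q'\le0$ on $J$, and (i) gives $z_Q\le1$. If $p\le0$, then $s-p\eta$ is nondecreasing and $H_E$ is nonincreasing. Hence $\Gamma_E'\ge0$ on $J$, and (i) gives $z_E=0$, that is, $W_E\ge 0$.
\end{proof}

For $k\ne1$, $\eta$ is a monotone coordinate on $I_+$. Set $\kappa:=\dif^2H/\dif\eta^2$. We say that $H$ is of
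\begin{itemize}
\item \emph{type 1} if $\kappa\le0$ on $I_+$;
\item \emph{type 2} if $\kappa>0$ on $I_+$;
\item \emph{type 3} if, for some $\xi_*\in I_+$, $\kappa<0$ on $(0,\xi_*)$ and $\kappa>0$ on $(\xi_*,\xi_0)$.
\end{itemize}
The type does not depend on $s,p,v$.

\begin{Lemma}\label{le:type}
Let $k\ne1$ and let $H$ be of type $j$. Then $z\le j$ whenever $G>0$ on $[0,\xi_0]$, and $\max N=j+1$ for $\mathcal A_k$.
\end{Lemma}

\begin{proof}
\emph{Upper bound.} The function
\[
Y:=\frac{H^2\Gamma'}{|\eta'|}=-\mathrm{sgn}(k-1)\Big(pH+(s-p\eta)\frac{\dif H}{\dif\eta}\Big)
\]
has the sign of $\Gamma'$ and satisfies
\begin{equation}\label{Y}
Y'=-|\eta'|\,(s-p\eta)\,\kappa .
\end{equation}
On $J$, therefore, $Y$ is nondecreasing for type 1 and decreasing for type 2. For type 3 it increases before $\xi_*$ and decreases after $\xi_*$. This excludes the sign sequences $(+,-)$, $(-,+,-)$ and $(+,-,+,-)$, respectively. Lemma~\ref{le:sign}(i) gives $z\le j$, and \eqref{NA} gives $N\le j+1$.

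\emph{Attainment.} For $\zeta\in I_+$, let $B_\zeta$ be the linear combination of $\cos^n\xi$, $\sin^n\xi$ and $1$ with
\[
B_\zeta(\zeta)=0,\qquad B_\zeta'=n\,\mathrm{sgn}(k-1)\cos^k\xi\sin\xi\,\big(\eta(\xi)-\eta(\zeta)\big).
\]
Then $B_\zeta>0$ on $[0,\xi_0]\setminus\{\zeta\}$ and $B_\zeta''(\zeta)>0$. Also, by \eqref{der},
\begin{equation}\label{gap}
(G-y)'\ \text{ has the sign of }\ H-(s-p\eta).
\end{equation}

For type 1, take $G=B_\zeta+\varepsilon$ with small $\varepsilon>0$. It is admissible and $F(\zeta)<F(0)$. So $F$ has a minimum in $I_+$, and by symmetry $N\ge2$.

For type 2, choose $s,p,v$ so that $G-y$ and $(G-y)'$ vanish at $\zeta$. By adding a multiple of $B_\zeta$, arrange also that $G(0)=y(0)$. Rolle's theorem gives a further zero $\zeta_1\in(0,\zeta)$ of $(G-y)'$. Since $H-(s-p\eta)$ is strictly convex in $\eta$, \eqref{gap} shows that $(G-y)'$ has the signs $+,-,+$ on $(0,\zeta_1)$, $(\zeta_1,\zeta)$, $(\zeta,\xi_0)$. Hence $G\ge y$ on $[0,\xi_0]$, with equality only at $0$ and $\zeta$. So $G$ is admissible, and $F$ has strict minima at $0$ and $\pm\zeta$.

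For type 3, let $s-p\eta$ be the tangent line of $H$, as a function of $\eta$, at the inflection point $\eta(\xi_*)$. Choose $v$ so that $G(\xi_*)=y(\xi_*)$. By \eqref{gap}, $G-y$ decreases strictly on $(0,\xi_*)$ and increases strictly on $(\xi_*,\xi_0)$. Thus $G$ is admissible and $G(0)>y(0)$. Tangency also gives $(G-y)''(\xi_*)=0$.

Now replace $G$ by $G-\varepsilon B_{\xi_*}$. For small $\varepsilon>0$ it is still admissible and $F(0)>1$, while $F$ has a strict local maximum equal to $1$ at $\xi_*$. So $F$ has a minimum in each of $(0,\xi_*)$ and $(\xi_*,\xi_0)$, and by symmetry $N\ge4$.
\end{proof}

It remains to find the type. Since $\dif\eta/\dif r=(k-1)r\tau^{k-3}$,
\begin{equation}\label{Lambda}
\kappa\ \text{ has the sign of }\ \frac{\dif\Lambda}{\dif r},\qquad\text{where}\quad \Lambda:=\frac{\tau^{3-k}}{r}\,\frac{\dif H}{\dif r}.
\end{equation}

\begin{Theorem}[Charge density]\label{th:Q}
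For $\mathcal A_k$, and hence for $\mathcal B_k$ with odd $k$,
\[
\max N_Q=\begin{cases}
2, & k=1,\\
3, & 0<k\le3,\ k\ne1,\\
4, & k>3,\ (k-2)a^2<1,\\
2, & k>3,\ (k-2)a^2\ge1 .
\end{cases}
\]
For $\mathcal B_k$ with even $k$, $\max N_Q=3$ if $k\ge4$ and $(k-2)a^2<1$, and $\max N_Q=2$ otherwise.
\end{Theorem}

\begin{proof}
Two humps can always be obtained. Take $G=\cos^n\xi-a^n+\varepsilon$ and fix $\zeta\in I_+$. The quotient $(\cos^n\xi-a^n)/(\cos\xi-a)$ increases strictly with $\cos\xi$. So $F(\zeta)<F(0)$ for small $\varepsilon>0$, and $N_Q\ge2$.

\Case{Q1} Let $k=1$. Since $L_P^2=L_V-L_S^2$, we may assume $p=0$. Lemma~\ref{le:sign}(ii) and \eqref{NA} give $N_Q\le2$.

\Case{Q2} Consider $\mathcal A_k$ with $k\ne1$. Here $\Lambda=\frac kn r^{k-2}\tau^{3-k}>0$ and
\[
\frac r\Lambda\frac{\dif\Lambda}{\dif r}=k-2+(3-k)\frac{r^2}{r^2-1}=\frac{r^2-(k-2)}{r^2-1}.
\]
As $r$ ranges over $(1,1/a)$, $H_Q$ is of type 2 if $k\le3$. For $k>3$ it is of type 3 if $(k-2)a^2<1$, and of type 1 otherwise. Lemma~\ref{le:type} gives the stated maxima.

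\Case{Q3} Consider $\mathcal B_k$ with even $k$. By Lemma~\ref{le:sign}(ii), one of the two numbers $z$ in \eqref{NB} is at most $1$. The other is at most the type found in Case Q2. Hence $N_Q\le2$ for types 1 and 2, and $N_Q\le3$ for type 3.

To attain three humps for type 3, take the coefficients $s,p,v$ of the four-hump example in Lemma~\ref{le:type}. It has $z=3$, so $W(0^+)\le0$, and $p<0$ by Lemma~\ref{le:sign}(ii). Lowering $v$ slightly makes $W(0^+)<0$ and preserves admissibility and the two minima in $I_+$.

Use the same coefficients in $\mathcal B_k$. Then $G$ is unchanged for $\xi\ge0$ and larger for $\xi<0$, so it is admissible. Since $W(0^+)$ does not depend on $p$, the function $F$ has a strict local maximum at $0$. It therefore has a third minimum in $(-\xi_0,0)$.
\end{proof}

For the energy density the critical value of $a$ is
\[
a_*(k):=\begin{cases}
\dfrac{k^3}{k^3-2k+1}, & 0<k\le\frac12,\\[12pt]
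\left(\dfrac{\max\{3k^3-5k^2+1,\,0\}}{3k^3-7k^2+7k-2}\right)^{1/2}, & \frac12<k<3 .
\end{cases}
\]
The second denominator is increasing in $k$ and equals $1/8$ at $k=1/2$, so it is positive. For example, $a_*(1/2)=1$ and $a_*(2)=\sqrt{5/8}$.

\begin{Theorem}[Energy density]\label{th:E}
For $\mathcal B_k$ with $k=1$ or $k$ even, every solitary wave has $N_E=1$. For $\mathcal A_k$ with $k\ne1$, and hence for $\mathcal B_k$ with odd $k\ge3$, we have $\max N_E=2$ if $a=0$, while for $0<a<1$
\[
\max N_E=\begin{cases}
3, & k\ge3,\\
4, & k<3,\ a<a_*(k),\\
2, & \frac12<k<3,\ a\ge a_*(k),\\
3, & k<\frac12,\ a\ge a_*(k).
\end{cases}
\]
\end{Theorem}

\begin{proof}
We begin with two cases that need no computation of $\kappa$.

\Case{E1} Consider $\mathcal B_k$ with $k=1$ or $k$ even. It suffices to show that $W\ge0$ on both halves of $I$, since $F$ then decreases strictly for $\xi<0$ and increases strictly for $\xi>0$. For $k=1$ we may take $p=0$ and apply Lemma~\ref{le:sign}(ii).

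For even $k$, the two halves correspond to the coefficients $(s,\pm|p|,v)$, and Lemma~\ref{le:sign}(ii) covers the lower sign. For the upper sign,
\[
W=W_0+|p|\Big(\sin^n\xi+\frac{y\eta}{H}\Big)\ge W_0,
\]
where $W_0$ belongs to $(s,0,v)$. The function $s\cos^n\xi+v=\frac12(G(\xi)+G(-\xi))$ is admissible, so $W_0\ge0$ by the same lemma.

\Case{E2} Let $k\ne1$ and $a=0$. Then $H_E\equiv1$ is of type 1.

\medskip
From now on $k\ne1$ and $a>0$. Differentiating \eqref{H} gives
\[
\Lambda=-\frac{ak^2}{n}\,\frac{\tau^{3-k}}{r}(1-br)^{k-2}(1-qr),\qquad q:=\frac{k^3-2k+1}{k^3}\,a ,
\]
and we note that
\begin{equation}\label{q}
a-q=\frac{2k-1}{k^3}\,a,\qquad q-b=\frac{(k-1)^2}{k^3}\,a>0 .
\end{equation}
By \eqref{Lambda}, $\kappa>0$ where $qr=1$. Elsewhere $\kappa$ has the sign of $-(1-qr)\,\ell(r)$, where
\[
\ell(r):=\frac r\Lambda\frac{\dif\Lambda}{\dif r}
=(3-k)\frac{r^2}{r^2-1}-1+(2-k)\frac{br}{1-br}-\frac{qr}{1-qr}.
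\]

\Case{E3} Let $k\ge3$. Then $0<b<q<a$, so $qr<1$ and $\ell\le-1$. Thus $H_E$ is of type 2.

\medskip
For $k<3$ we have $\ell(1^+)=+\infty$. We claim that $\ell$ decreases strictly on $\{r\in(1,1/a]: qr<1\}$. Its first term does, so it is enough to check that
\[
(2-k)f(b)\le f(q),\qquad f(u):=\frac{u}{(1-ur)^2}.
\]
The function $f$ increases on $|u|r<1$. If $k>1$, then $0<b<q$ and $(2-k)f(b)<f(b)<f(q)$. If $k<1$, then $b<0$ and $(2-k)f(b)<f(b)<0$, which suffices when $q\ge0$. When $q<0$, \eqref{q} forces $k>\frac12$. Then $|b|r\le(1-k)/k<1$, and again $f(b)<f(q)$. The claim follows.

\Case{E4} Let $\frac12<k<3$. By \eqref{q}, $qr<1$ on all of $(1,1/a]$, and
\begin{align*}
\ell(1/a)&=\frac{3-k}{1-a^2}-1+(2-k)(k-1)-\frac{k^3-2k+1}{2k-1}\\
&=\frac{(3k^3-7k^2+7k-2)a^2-(3k^3-5k^2+1)}{(2k-1)(1-a^2)} .
\end{align*}
This is negative exactly when $a<a_*(k)$. So $H_E$ is of type 3 if $a<a_*(k)$, and of type 1 otherwise.

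\Case{E5} Let $0<k\le\frac12$. Now $b<0$ and $q=a/a_*(k)\ge a$. Where $qr>1$,
\[
\ell>(3-k)-1-(2-k)+1>0,
\]
so $\kappa>0$ there. If $a\ge a_*(k)$, then $q\ge1$ and $H_E$ is of type 2. If $a<a_*(k)$, then $\ell$ falls from $+\infty$ to $-\infty$ on $(1,1/q)\subseteq(1,1/a)$, and $H_E$ is of type 3.

\medskip
Lemma~\ref{le:type} now gives the maxima in Cases E2--E5.
\end{proof}

\begin{Remark}
The proofs also give the hump number of each individual wave in $\mathcal A_k$. Since $F$ is strictly monotone between the sign changes of $F'$, equality holds in \eqref{NA}. By \eqref{Y}, $\Gamma'$ changes sign in $J$ at no more than two points $\xi_1<\xi_2$; for $k=1$ it does not change sign. Moreover $W>0$ outside $J$. Hence $N-1$ is the number of sign changes in the list
\[
W(0^+),\quad W(\xi_1),\quad W(\xi_2),\quad 1,
\]
with absent or vanishing entries omitted. For the charge density, the criterion of \cite{DC} corresponds to the sign of the first entry.
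\end{Remark}

\begin{Remark}
For $k\ge1$, in both $\mathcal A_k$ and $\mathcal B_k$, $N_Q\ge3$ implies $N_E=1$. Indeed, for $\mathcal A_k$ Lemma~\ref{le:sign}(ii) shows that $N_Q\ge3$ requires $p<0$, and then $W_E\ge0$. For $\mathcal B_k$ with even $k$, Theorem~\ref{th:E} applies. This explains the observation made for the examples in \cite[Figs.~1--3]{XSTW}.
\end{Remark}

\subsection{The polynomial self-interactions $\mathcal P_k$}

For a general member of $\mathcal P_k$ we have $G'(0)\ne0$, so $W$ has a pole at the centre of the wave. Rolle's theorem, applied on each side of the pole, allows $k+4$ zeros of $W$. The next lemma removes two of them by comparing the two sides.

\begin{Lemma}\label{le:pole}
Let $M$ be a real polynomial of degree at most $k+2$ with $M(0)=1$ and $M'(0)=0$. Let $w$ be even, positive and analytic on $(-T,T)$, $0<T\le\infty$, with $w\le w(0)$. If $V$ is a real meromorphic function on $(-T,T)$ with
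\[
\frac{\dif V}{\dif\tau}=\frac{w(\tau)M(\tau)}{\tau^2},
\]
then $V$ has at most $k+2$ distinct zeros.
\end{Lemma}

\begin{proof}
Write $M=\prod_j(1-\tau/\tau_j)$, so that $\sum_j1/\tau_j=0$. Suppose that $V$ has $k+3$ zeros. If they all have the same sign, Rolle's theorem gives $k+2$ zeros of $M$ of that sign, which contradicts $\sum_j1/\tau_j=0$.

Otherwise let $\tau_-<0<\tau_+$ be the two among them adjacent to $0$. Rolle's theorem gives $k+1$ real zeros of $M$ outside $[\tau_-,\tau_+]$. Hence all $\tau_j$ are real, and at each point of $[\tau_-,\tau_+]$ at most one factor of $M$ is negative. If one is negative, then $M\le0$. If none is, then $M\le\prod_j\mathrm e^{-\tau/\tau_j}=1$. In both cases $wM\le w(0)$.

The meromorphic function $V+w(0)/\tau$ has derivative $(wM-w(0))/\tau^2$. This is bounded near $0$, because $w$ is even and $M'(0)=0$. So the function is regular at $0$ and nonincreasing on $[\tau_-,\tau_+]$. But its values at the endpoints are $w(0)/\tau_-<0$ and $w(0)/\tau_+>0$, a contradiction.
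\end{proof}

If $k$ is even and $a=0$, no member of $\mathcal P_k$ is admissible, because $G(\pi/2)=-G(-\pi/2)$. The following theorem covers all other cases.

\begin{Theorem}\label{th:P}
Let $k\in\mathbb Z^+$ and $0\le a<1$, with $a>0$ if $k$ is even. Then for $\mathcal P_k$
\[
\max N_Q=\Big\lfloor\frac{k+3}{2}\Big\rfloor .
\]
\end{Theorem}

\begin{proof}
\emph{Upper bound.} The $2N_Q-1$ sign changes of $F'$ persist when a small multiple of $\cos^k\xi\sin\xi$ is added to $G$. We may therefore count them under the assumption $G'(0)\ne0$. Then $F'(0)\ne0$. The identities \eqref{W} hold on $I\setminus\{0\}$ with $\Gamma=-G'/\sin\xi$, so the zeros of $F'$ are those of $W$, and
\[
W'=\frac{y\,(G''\sin\xi-G'\cos\xi)}{\sin^2\xi}.
\]
The expression in parentheses is a homogeneous polynomial of degree $k+2$ in $\cos\xi,\sin\xi$. Its derivative $(G'''+G')\sin\xi$ vanishes at $0$. It therefore equals $-G'(0)\cos^{k+2}\xi\,M(\tau)$, with $\tau=\tan\xi$ and $M$ as in Lemma~\ref{le:pole}. The lemma applies to
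\[
V=-W/G'(0),\qquad w=(\cos\xi-a)\cos^{k+2}\xi ,
\]
and gives $2N_Q-1\le k+2$.

\emph{Attainment.} Write $n=2l+e$ with $e\in\{0,1\}$, so that $l+1=\lfloor(k+3)/2\rfloor$. Put $\phi(u)=(\sqrt u-a)u^{-e/2}$. Then $y=\cos^e\xi\,\phi(\cos^2\xi)$, and $(-1)^l\phi^{(l+1)}(u)>0$ for $u>0$.

For small $\varepsilon>0$, let $R$ be the polynomial of degree at most $l$ that interpolates $\phi$ at $u_j=1-j\varepsilon$, $j=1,\dots,l+1$. The function $G=\cos^e\xi\,R(\cos^2\xi)$ comes from
\[
L_I=L_S^eL_V^l\,R(L_S^2/L_V)\in\mathcal P_k .
\]
By the remainder formula for Lagrange interpolation, $G-y$ has the sign of $\prod_j(u_j-\cos^2\xi)$ on $\overline I$. Thus $G>y\ge0$ where $\cos^2\xi<u_{l+1}$. On the rest of $I$, $G=y+O(\varepsilon^{l+1})>0$. So $G$ is admissible.

The function $F-1$ changes sign $2l+2$ times and is positive near $\pm\xi_0$. It is therefore negative on $l+1$ disjoint intervals, each of which contains a minimum of the analytic function $F$.
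\end{proof}

\begin{Remark}
For odd $k$ we have $\mathcal B_k\subset\mathcal P_k$. At $k=1,3,5$, Theorem~\ref{th:P} gives $2,3,4$, which are the bounds of \cite{XSTW}. From $k=7$ on, polynomial self-interactions produce more than four humps.
\end{Remark}

\subsection{The mixed self-interactions $\mathcal M_k$}

For $\mathcal M_k$, the function $G$ is an arbitrary real polynomial of degree at most $n$ in $\cos\xi$ and $\sin\xi$.

\begin{Theorem}\label{th:M}
Let $k\in\mathbb Z^+$ and $0\le a<1$. Then for $\mathcal M_k$
\[
\max N_Q=\max N_E=k+1 .
\]
Both maxima are attained by one wave, whose humps can be placed arbitrarily close to any $k+1$ prescribed distinct points.
\end{Theorem}

\begin{proof}
\emph{Upper bound.} Put $X=\mathrm e^{2k\beta x}\in(0,\infty)$ and $\Delta_\delta=X^2+2\delta X+1$. From \eqref{xi},
\[
\cos\xi-a=\frac{2(1-a^2)X}{\Delta_a},\qquad \sin\xi=\frac{\sqrt{1-a^2}\,(X^2-1)}{\Delta_a}.
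\]
Hence $G=R(X)/\Delta_a^n$ for a polynomial $R=\sum_{j=0}^{2n}R_jX^j$, with $R_0=G(-\xi_0)>0$ and $R_{2n}=G(\xi_0)>0$. For $a>0$ we also have
\[
\cos\xi-b=\frac ak\,\frac{\Delta_{\delta_E}}{\Delta_a},\qquad \delta_E:=a+\frac{k(1-a^2)}{a}>0 .
\]
So $F$ is a positive constant multiple of $R/(X\Delta_\delta^k)$. Here $\delta=a$ for the charge density, and $\delta=\delta_E$ for the energy density with $a>0$. With primes now denoting $\dif/\dif X$,
\begin{align*}
X^2\Delta_\delta^{k+1}\Big(\frac{R}{X\Delta_\delta^k}\Big)'
&=(XR'-R)\Delta_\delta-kXR\Delta_\delta'\\
&=R_{2n}\big(X^{2n+2}+2n\delta X^{2n+1}\big)+\dots-R_0\big(2n\delta X+1\big),
\end{align*}
where the omitted terms have degrees from $2$ to $2n$. As $\delta\ge0$, there is no sign change between the first two coefficients or between the last two. Descartes' rule of signs then allows at most $2n$ positive zeros.

For the energy density with $a=0$, $F$ is a multiple of $R/X^n$. Its critical points are zeros of $XR'-nR$, and again there are at most $2n$. In every case $2N-1\le2n$, that is, $N\le n$.

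\emph{Attainment.} Given $x_1<\dots<x_n$, let $\zeta_j=\xi(x_j)$. By \eqref{xi}, these values do not depend on $G$. For $\varepsilon>0$, the function
\[
G=\varepsilon+\prod_{j=1}^n\big(1-\cos(\xi-\zeta_j)\big)
\]
is admissible and comes from a member of $\mathcal M_k$. Choose small disjoint closed intervals in $I$ centred at the $\zeta_j$. As $\varepsilon\to0$, $F(\zeta_j)\to0$, while $F$ stays bounded away from zero at the endpoints of these intervals. For small $\varepsilon$, each interval therefore contains a strict local minimum of the analytic function $F$, for both choices of $y$ in \eqref{F}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For the linear combined self-interaction, the maximal hump numbers of the charge, energy and momentum densities are now known for every power and every frequency $0\le\omega<m$. In the model of \cite{XSTW}, four humps in the charge density are possible if and only if $k\ge5$ is odd and $\omega<m/\sqrt{k-2}$. Several humps in the energy density are possible if and only if $k\ge3$ is odd. For real powers the bound $4$ on the charge density remains valid, whereas the bound $3$ on the energy density must be replaced by $4$.

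With products of different covariants there is no bound independent of $k$. The maximum is $\lfloor(k+3)/2\rfloor$ for the charge density in $\mathcal P_k$, and $k+1$ for both densities in $\mathcal M_k$.

For the energy density in $\mathcal P_k$ we have only the upper bound $k+1$. Waves with negative frequency or with $L_I<0$, and the stability of the waves constructed here, have not been considered.

\end{document}
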